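\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Euler--Poisson thresholds from one identity]{Critical thresholds for repulsive Euler--Poisson equations with variable background: a proof from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the critical threshold theorems of Choi, Kim, Koo and Tadmor for the one-dimensional pressureless Euler--Poisson system with repulsive forcing, damping and a variable background. We test the linear equation for the reciprocal density against an oscillator whose stiffness switches between the two bounds of the background when the oscillator changes sign. The resulting identity has a remainder of one sign. One ordering of the bounds yields finite-time breakdown and the other yields global regularity, with the original threshold regions and in every damping regime. The global solution is built directly from its particle paths, so no local well-posedness theory is needed.
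\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Systems and notions}
This paper concerns the repulsive pressureless Euler--Poisson (EP) system on the real line,
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_tu+u\pa_xu=-\nu u-\pa_x\phi,\\
-\pa_{xx}\phi=\rho-c,
\end{cases}
\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The damping $\nu\ge0$ is constant, and the background $c=c(t,x)$ is continuous with
\[
0<c_-\le c(t,x)\le c_+ .
\]
Our aim is a simpler proof of the main result of Choi, Kim, Koo and Tadmor \cite{CKKT}: their pair of threshold theorems for \eqref{EP}, one for breakdown and one for global regularity.\footnote{Theorem numbers and function spaces follow the arXiv version of \cite{CKKT}. The journal version formulates its local theory using $\dot W^{-1,p}$. The threshold argument does not depend on this choice; see Remark \ref{rem:sob}.}

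We keep their terminology. A solution is \emph{of class $\calC^1$} on $[0,T)$ if $\rho$, $u$ and their first derivatives are continuous and bounded on $[0,T']\times\R$ for each $T'<T$. It is \emph{classical} if it also obeys the \emph{neutrality condition}
\begin{equation}\label{neutral}
(\rho-c)(t,\cdot)\in L^1(\R),\qquad \int_\R(\rho-c)(t,x)\dd x=0,\qquad 0\le t<T.
\end{equation}
For existence we work under their regularity assumptions: with $m\ge2$ and $c_0=c(0,\cdot)$,
\begin{equation}\label{reg}
\begin{gathered}
\pa_tc\in L^\infty(\R_+;H^m\cap\dot H^{-1}\cap L^1),\qquad \pa_xc\in L^\infty(\R_+;H^m),\\
\rho_0>0,\qquad \rho_0-c_0\in H^m\cap\dot H^{-1}\cap L^1,\qquad u_0\in H^{m+1}\cap BV.
\end{gathered}
\end{equation}

\subsection{History and review}
Engelberg, Liu and Tadmor \cite{ELT} initiated the study of critical thresholds for \eqref{EP}, with constant background. They introduced the variables $s=1/\rho$ and $w=\pa_xu/\rho$. Along a particle path these satisfy $s'=w$ and
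\begin{equation}\label{ode}
s''+\nu s'+c(t)s=1,\qquad (s',s)(0)=(w_0,s_0),
\end{equation}
where $c(t)\in[c_-,c_+]$ is the background seen by the particle. The question is whether $s$ reaches zero. Sharp answers for damped problems with constant coefficients are in \cite{BL,CCZ}, and attractive forcing with variable background is treated in \cite{BL2}.

For repulsive forcing with variable background, the proof in \cite{CKKT} follows two Lyapunov functions, built from the threshold curves of \cite{BL}, along trajectories. It rests on weak and strong comparison principles, whose Gr\"onwall weights are singular at the ends of these curves. Breakdown then requires travel-time estimates in three subregions and a further, angular, Lyapunov function. Global regularity requires ruling out an exit through each of three boundary pieces. Luan, Tan and Wu \cite{LTW} recover these theorems within a more general theory that includes alignment. They combine this method with that of \cite{BLT} and use comparison principles in four regions of the phase plane.

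The closest precedent for our approach is due to Bae, Kim and Kwon \cite{BKK}. Following \cite{BCK}, they work with the second-order equation, and they reprove the undamped breakdown criterion of \cite{CKKT} for cold ions by variation of constants. We also use variation of constants, but with a kernel whose coefficient switches when the kernel changes sign. This device is borrowed from control theory: it is the bang-bang rule of Pontryagin's maximum principle \cite{PBGM}, familiar also from Bulgakov's problem of maximal deviation (see \cite{Z}). The closed equation for particle paths that we use to construct solutions is likewise known; see \cite{ELT,CCZ} and, for $c=c(x)$, Rozanova \cite{R}. Our contribution is the observation that one switched kernel produces both threshold regions of \cite{CKKT}, together with their closing condition.

\subsection{Main results}
The two regions are instances of one construction, which depends on an ordered pair $(a,b)$ of positive numbers. Put
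\[
\gamma_r:=\frac{\pi\nu}{\sqrt{4r-\nu^2}}\quad(\nu<2\sqrt r),
\qquad
s_*:=\begin{cases}(1+e^{\gamma_a})/a,&\nu<2\sqrt a,\\ \infty,&\nu\ge2\sqrt a.\end{cases}
\]
We say that $(a,b)$ satisfies the \emph{closing condition} if one of the following holds:
\begin{itemize}
\item[(C1)] $\nu\ge2\sqrt a$;
\item[(C2)] $2\sqrt b\le\nu<2\sqrt a$ and $bs_*>1$;
\item[(C3)] $\nu<2\sqrt a$, $\nu<2\sqrt b$ and $e^{\gamma_b}(bs_*-1)\ge1$.
\end{itemize}
For such a pair, let $P$ and $N$ solve
\begin{equation}\label{PN}
\frac{dP}{ds}=\nu\sqrt{2P}+1-as,\quad P(0)=0;
\qquad
\frac{dN}{ds}=-\nu\sqrt{2N}+1-bs,\quad N(s_*)=0.
\end{equation}
We shall see that they are uniquely defined and positive on $(0,s_*)$. Set
\[
\Omega_{a,b}:=\Big\{(w,s):\ 0<s<s_*,\ \ -\sqrt{2P(s)}<w<\sqrt{2N(s)}\Big\},
\]
where $N$ and the upper bound on $w$ are omitted in case (C1).

The pair $(c_-,c_+)$ always satisfies the closing condition: if (C1) fails, then $\nu<2\sqrt{c_+}$ and $c_+s_*\ge2$, which gives (C3). For the pair $(c_+,c_-)$, conditions (C1), (C2), (C3) correspond to Cases \#1, \#2.1, \#2.2 of \cite[Theorem 1.9]{CKKT}. The super-critical and sub-critical regions of that paper are
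\[
\Sigma^\sharp:=\big(\R\times(0,\infty)\big)\setminus\Omega_{c_-,c_+},
\qquad
\Sigma^\flat:=\Omega_{c_+,c_-}.
\]
In its notation, $(P,N)$ is $(P_-,N_+)$ for the first region and $(P_+,N_-)$ for the second. The next two statements are \cite[Theorems 1.7 and 1.9]{CKKT}.

\begin{theorem}[{\bf Finite-time breakdown}]\label{thm:sup}
Suppose that
\[
\Big(\frac{u_0'(x)}{\rho_0(x)},\frac1{\rho_0(x)}\Big)\in\Sigma^\sharp\quad\text{for some }x\in\R.
\]
Then every $\calC^1$ solution of \eqref{EP} has a finite lifespan.
\end{theorem}

\begin{theorem}[{\bf Global-in-time regularity}]\label{thm:sub}
Assume \eqref{reg}, and let $(c_+,c_-)$ satisfy the closing condition. If
\[
\Big(\frac{u_0'(x)}{\rho_0(x)},\frac1{\rho_0(x)}\Big)\in\Sigma^\flat\quad\text{for all }x\in\R,
\]
then \eqref{EP} has a global classical solution.
\end{theorem}

Both theorems follow from an identity of the form
\[
s(T)=F(T;w_0,s_0)+\text{remainder},
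\]
in which $F$ is explicit and affine in the data. While $s\ge0$, the remainder is nonpositive for $(a,b)=(c_-,c_+)$ and nonnegative for $(a,b)=(c_+,c_-)$. Moreover, $\Omega_{a,b}$ is exactly the set of data for which $F$ stays positive. We therefore never have to locate the unknown trajectory in the phase plane.

\subsection{Outline of the paper}
Section \ref{sec:id} establishes the identity and determines where $F$ is positive. Section \ref{sec:thr} deduces Theorems \ref{thm:sup} and \ref{thm:sub}. Appendix \ref{app} checks the derivative bounds and the neutrality of the global solution. The proofs use only basic ODE theory and the Sobolev embedding.

\section{A switched oscillator and the threshold regions}\label{sec:id}

\subsection{The kernel and the backward trajectory}
For $r>0$ let $\sigma_r$ solve
\[
\sigma_r''+(r-\nu^2/4)\sigma_r=0,\qquad\sigma_r(0)=0,\quad\sigma_r'(0)=1.
\]
If $\nu<2\sqrt r$, this is a sine wave. Its first positive zero is $\tau_r=2\pi/\sqrt{4r-\nu^2}$, and we have $\sigma_r'(\tau_r)=-1$ and $\nu\tau_r/2=\gamma_r$. Otherwise $\sigma_r(t)\ge t$ for $t\ge0$, and we put $\tau_r=\infty$.

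Fix $a,b>0$, and write
\[
\tau:=\tau_a,\qquad\theta:=\tau_a+\tau_b,\qquad I:=\{t\in\R:0\le t\le\theta\}.
\]
Statements about values at $\tau$ or $\theta$ are to be ignored when that time is infinite, and so are statements about $(\tau,\theta)$ when $\tau=\infty$. On $I$ define
\[
(q,\sigma)(t):=\begin{cases}(a,\ \sigma_a(t)),&t\le\tau,\\ (b,\ -\sigma_b(t-\tau)),&t>\tau,\end{cases}
\qquad\psi(t):=e^{-\nu t/2}\sigma(t).
\]
The kernel $\psi$ is continuously differentiable, \emph{positive on $(0,\tau)$, where $q=a$, and negative on $(\tau,\theta)$, where $q=b$}. It solves
\begin{equation}\label{psi}
\psi''+\nu\psi'+q\psi=0,\qquad\psi(0)=0,\quad\psi'(0)=1.
\end{equation}
Let $z\in C^1(I)$ solve the time-reversed version of \eqref{ode} with coefficient $q$:
\begin{equation}\label{z}
z''-\nu z'+qz=1,\qquad z(0)=z'(0)=0.
\end{equation}
On each of the two intervals, both $z'$ and $e^{\nu t/2}\sigma$ solve $y''-\nu y'+qy=0$. Matching Cauchy data gives $z'=e^{\nu t/2}\sigma$ on $(0,\tau)$. Hence $z'(\tau)=0$ and $z''(\tau-)=-e^{\gamma_a}$, so \eqref{z} yields $z(\tau)=s_*$ and $z''(\tau+)=1-bs_*$. Repeating this on the second interval, we obtain
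\[
z'=(bs_*-1)e^{\nu(t-\tau)/2}\sigma\ \text{ on }(\tau,\theta),
\qquad
z(\theta)=s_{**}:=\frac{1-e^{\gamma_b}(bs_*-1)}{b}.
\]

Thus $z$ increases strictly from $0$ to $s_*$ on $(0,\tau)$. Under the closing condition it then decreases strictly on $(\tau,\theta)$, to $-\infty$ in case (C2) and to $s_{**}\le0$ in case (C3). These two arcs are the threshold curves:
\begin{equation}\label{arcs}
z'=\sqrt{2P(z)}\ \text{ on }(0,\tau),\qquad z'=-\sqrt{2N(z)}\ \text{ on }(\tau,\theta).
\end{equation}
Indeed, $\frac{d}{dz}(z'^2/2)=z''$ on a monotone arc, so the substitution \eqref{arcs} turns \eqref{z} into \eqref{PN}. Conversely, any solution $Y$ of either problem in \eqref{PN} has a simple zero at its starting point. The time $\int\mathrm{d}s/\sqrt{2Y}$ measured from there is therefore finite, and the substitution can be reversed. This shows that $P$ and $N$ exist, are unique, and are positive on $(0,s_*)$.

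\subsection{The identity}
For $t\in I$ and $(w,s)\in\R^2$ define the continuous function
\[
F(t;w,s):=\psi(t)\big(w+z'(t)\big)+\big(\psi'(t)+\nu\psi(t)\big)\big(s-z(t)\big).
\]
At the zeros of $\psi$ it does not depend on $w$:
\begin{equation}\label{ends}
F(0;w,s)=s,\qquad F(\tau;w,s)=e^{-\nu\tau/2}(s_*-s),\qquad F(\theta;w,s)=e^{-\nu\theta/2}(s-s_{**}).
\end{equation}

\begin{lemma}[{\bf Representation}]\label{lem:id}
Let $s$ solve \eqref{ode} with a piecewise continuous coefficient $c$. For every $T\in I$,
\begin{equation}\label{id}
s(T)=F(T;w_0,s_0)+\int_0^T\big(q(t)-c(T-t)\big)\,\psi(t)\,s(T-t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Put $y(t):=s(T-t)-z(t)$ and $W:=\psi y'-(\psi'+\nu\psi)y$. The function $W$ is continuous, and by \eqref{psi}, \eqref{z} and \eqref{ode},
\[
W'=\psi\,(y''-\nu y'+qy)=\big(q(t)-c(T-t)\big)\,\psi(t)\,s(T-t)
\]
except at finitely many points. Integrate, using $W(0)=-s(T)$ and $W(T)=-F(T;w_0,s_0)$.
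\end{proof}

\begin{lemma}[{\bf Positivity set}]\label{lem:pos}
If $(a,b)$ satisfies the closing condition, then
\[
\Omega_{a,b}=\{(w,s):\ F(t;w,s)>0\text{ for all }t\in I\}.
\]
\end{lemma}

\begin{proof}
Since $s_{**}\le0$ when $\theta<\infty$, the values in \eqref{ends} are all positive exactly when $0<s<s_*$. Fix such an $s$. On $(0,\tau)$ and $(\tau,\theta)$, the formulas for $z'$ give
\[
\frac{z''}{z'}=\frac\nu2+\frac{\sigma'}\sigma=\nu+\frac{\psi'}\psi .
\]
This function has derivative $-1/\sigma^2$, because $\sigma'^2-\sigma\sigma''=\sigma'^2+(q-\nu^2/4)\sigma^2=1$. Therefore
\[
\frac F\psi=w+z'+\frac{z''}{z'}(s-z),
\qquad
\frac{d}{dt}\,\frac F\psi=\frac{z-s}{\sigma^2}.
\]
The difference $z-s$ changes sign once on $(0,\tau)$, from negative to positive, and once on $(\tau,\theta)$, from positive to negative. At these crossings $F/\psi=w+z'$, so \eqref{arcs} gives
\begin{equation}\label{env}
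\min_{(0,\tau)}\frac F\psi=w+\sqrt{2P(s)},
\qquad
\max_{(\tau,\theta)}\frac F\psi=w-\sqrt{2N(s)}.
\end{equation}
The claim follows because $\psi>0$ on the first interval and $\psi<0$ on the second.
\end{proof}

\begin{remark}
The right-hand sides in \eqref{env} are the Lyapunov functions of \cite{CKKT}. They are thus envelopes of affine functions. Working with the affine functions themselves is what removes the singular weights.
\end{remark}

\section{Repulsive forcing and the two thresholds}\label{sec:thr}

We first recall the derivation of \eqref{ode}. Given a $\calC^1$ solution, let $X(t,\alpha)$ solve $X'=u(t,X)$ with $X(0,\alpha)=\alpha$. Its Jacobian $\Gamma:=\pa_\alpha X$ satisfies $\Gamma'=\pa_xu(t,X)\Gamma$, so $\Gamma>0$ and $\rho(t,X)\Gamma=\rho_0(\alpha)$. Differentiating $X''+\nu X'=-\pa_x\phi(t,X)$ in $\alpha$ gives
\begin{equation}\label{jac}
\Gamma''+\nu\Gamma'=\rho_0(\alpha)-c(t,X)\Gamma,\qquad\Gamma(0)=1,\quad\Gamma'(0)=u_0'(\alpha).
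\end{equation}
So if $\rho_0(\alpha)>0$, then $s:=\Gamma/\rho_0(\alpha)$ is a positive solution of \eqref{ode}, with $c(t)=c(t,X(t,\alpha))$ and
\begin{equation}\label{data}
(w_0,s_0)=\Big(\frac{u_0'(\alpha)}{\rho_0(\alpha)},\frac1{\rho_0(\alpha)}\Big).
\end{equation}

\subsection{Finite-time breakdown}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Take $(a,b)=(c_-,c_+)$, so that $(q(t)-c(T-t))\psi(t)\le0$ in \eqref{id}. Choose $\alpha$ for which the point \eqref{data} lies in $\Sigma^\sharp$. By Lemma \ref{lem:pos}, there is $T\in I$ with $F(T;w_0,s_0)\le0$. If the lifespan exceeded $T$, then $s$ would be positive on $[0,T]$, and \eqref{id} would give $s(T)\le F(T;w_0,s_0)\le0$, a contradiction.
\end{proof}

\subsection{Global-in-time regularity}

\begin{proposition}\label{prop:low}
Let $(c_+,c_-)$ satisfy the closing condition, let $K\subset\Sigma^\flat$ be compact, and let $0<T_0<\infty$. There is $\delta>0$ such that every solution of \eqref{ode} with $(w_0,s_0)\in K$ and piecewise continuous $c(t)\in[c_-,c_+]$ satisfies
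\[
s(T)\ge\delta e^{-\nu T/2},\qquad0\le T\le T_0.
\]
\end{proposition}

\begin{proof}
Take $(a,b)=(c_+,c_-)$, so that now $(q(t)-c(T-t))\psi(t)\ge0$. By Lemma \ref{lem:pos}, the minimum $\delta$ of $F$ over $(I\cap[0,T_0])\times K$ is positive.

Suppose that $T\le T_0$ and $s\ge0$ on $[0,T]$. If $T\le\theta$, then \eqref{id} gives $s(T)\ge\delta$. If $T>\theta$, we apply \eqref{id} at time $\theta$ to the shifted solution $s(T-\theta+\cdot)$. By \eqref{ends} and $s_{**}\le0$,
\[
s(T)\ge e^{-\nu\theta/2}\big(s(T-\theta)-s_{**}\big)\ge e^{-\nu\theta/2}s(T-\theta).
\]
Iterating, we get $s(T)\ge\delta e^{-\nu T/2}$ in either case. Hence $s$ has no first zero in $[0,T_0]$, and the bound holds on the whole interval.
\end{proof}

This completes the threshold analysis. It remains to turn the lower bound into a solution of \eqref{EP}.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By \eqref{reg}, the map $t\mapsto\rho_0-c(t,\cdot)$ is continuous into $H^2\cap\dot H^{-1}\cap L^1$, and $t\mapsto\pa_xc(t,\cdot)$ is continuous into $H^1$. The $L^2$ primitive of a function in $\dot H^{-1}\cap L^1$ is the primitive vanishing at $-\infty$. Hence
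\[
G(t,\alpha):=\int_{-\infty}^\alpha\big(\rho_0(y)-c(t,y)\big)\dd y
\]
belongs to $C([0,\infty);H^3)$. By the Sobolev embedding, $G$ and $\pa_xc$ are continuous and bounded on bounded time intervals, $\rho_0\in C_b^1$, and $u_0\in C_b^2$. Also $u_0'$ and $\rho_0-c_0$ vanish at infinity, so $\inf\rho_0>0$.

Define the particle paths by
\begin{equation}\label{path}
X''+\nu X'=G(t,\alpha)-\int_\alpha^Xc(t,y)\dd y,\qquad X(0)=\alpha,\quad X'(0)=u_0(\alpha).
\end{equation}
The right-hand side is $C^2$ in $(\alpha,X)$ and globally Lipschitz in $X$. So $X$ exists for all $t\ge0$, and $X$ and $X'$ have two jointly continuous derivatives in $\alpha$. Let $E(t,\alpha)$ denote the right-hand side evaluated on this solution, and let $\Gamma:=\pa_\alpha X$. Then
\begin{equation}\label{field}
\pa_\alpha E=\rho_0(\alpha)-c(t,X)\Gamma .
\end{equation}
Thus \eqref{jac} holds, and $s=\Gamma/\rho_0$ solves \eqref{ode} with the data \eqref{data}.

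As $|\alpha|\to\infty$, these data approach the segment $\{0\}\times[1/c_+,1/c_-]$. The segment lies in $\Sigma^\flat$, because the closing condition gives $s_*>1/c_-$. The data and the segment together therefore form a compact subset of $\Sigma^\flat$. By Proposition \ref{prop:low}, $s$ and $\Gamma$ have positive lower bounds on every strip $[0,T_0]\times\R$.

Consequently $(t,\alpha)\mapsto(t,X)$ is a $C^1$ diffeomorphism of $[0,\infty)\times\R$, and we may define
\[
\rho(t,X):=\rho_0(\alpha)/\Gamma,\qquad u(t,X):=X',\qquad-\pa_x\phi(t,X):=E.
\]
The functions $\rho$ and $u$ are continuously differentiable, take the prescribed initial values, and satisfy $\pa_xu(t,X)=\Gamma'/\Gamma$. The relation $(\rho(t,X)\Gamma)'=0$ is the continuity equation, \eqref{path} is the momentum equation, and \eqref{field} divided by $\Gamma$ is the Poisson equation. The $\calC^1$ bounds and \eqref{neutral} follow from Gr\"onwall's inequality, as shown in Appendix \ref{app}.
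\end{proof}

\begin{remark}[Higher regularity]\label{rem:sob}
Proposition \ref{prop:low}, with the same compact set, applies to \emph{every} $\calC^1$ solution with these data. Since \eqref{ode} is linear, it bounds $\rho=1/s$ and $\pa_xu=s'/s$ on bounded time intervals. The only decay used here is that of $u_0'$ and $\rho_0-c_0$. These two bounds are the hypothesis of the propagation estimate for Sobolev norms in \cite[Theorem 1.1]{CKKT}, so the Sobolev solution considered there is global as well.
\end{remark}

\begin{remark}[Optimality]
The remainder in \eqref{id} vanishes for $c(t)=q(T-t)$. Taking $(a,b)=(c_+,c_-)$, we obtain two further facts about \eqref{ode} with piecewise continuous coefficients in $[c_-,c_+]$. We make no corresponding claim for a prescribed background in \eqref{EP}.

(i) Under the closing condition, Lemma \ref{lem:pos} shows that for any data outside $\Sigma^\flat$ some coefficient gives $s(T)\le0$ at some time $T$. With Proposition \ref{prop:low}, this identifies $\Sigma^\flat$ as the set of data for which $s$ stays positive for every coefficient. Since coefficients can be concatenated, $\Sigma^\flat$ is invariant.

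(ii) If $\nu<2\sqrt{c_-}$ and (C3) fails, then $s_{**}>0$. The $\theta$-periodic extension of $c(t)=q(\theta-t)$ gives
\[
s((n+1)\theta)=e^{-\nu\theta/2}\big(s(n\theta)-s_{**}\big),\qquad n\ge0,
\]
so every solution takes negative values. In this regime the closing condition is therefore necessary for a nonempty sub-critical region, as a numerical example in \cite{CKKT} suggested.
\end{remark}

\appendix

\section{Bounds and neutrality in the proof of Theorem \ref{thm:sub}}\label{app}

Fix $T_0<\infty$. All bounds below are uniform in $t\in[0,T_0]$. If $|y''+\nu y'|\le c_+|y|+|f|$ on $[0,T_0]$, Gr\"onwall's inequality gives
\begin{equation}\label{gron}
|y(t)|+|y'(t)|\le C\Big(|y(0)|+|y'(0)|+\int_0^{T_0}|f(r)|\dd r\Big),\qquad C=C(\nu,c_+,T_0).
\end{equation}
We apply this for each $\alpha$, and take norms in $\alpha$ using Minkowski's inequality.

\medskip
$\bullet$ \emph{The $\calC^1$ bounds.} Let $\xi:=X-\alpha$, so that $|E|\le|G|+c_+|\xi|$. With $(y,f)=(\xi,G)$, estimate \eqref{gron} bounds $\xi$, $\xi'$ and hence $E$ in $L^2\cap L^\infty$. With $(y,f)=(s,1)$, it bounds $s$, $s'$ and hence $\Gamma$ in $L^\infty$. With $(y,f)=(\pa_\alpha s,\ \pa_xc(t,X)\Gamma s)$, it bounds $\pa_\alpha s$ in $L^\infty$. Since $s$ and $\Gamma$ are bounded below, the quantities
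\[
\rho=\frac1s,\qquad u=\xi',\qquad\pa_x\rho=-\frac{\pa_\alpha s}{s^2\Gamma},\qquad\pa_xu=\frac{s'}s,\qquad\pa_x\phi=-E
\]
are bounded. By \eqref{EP}, so are $\pa_t\rho$ and $\pa_tu$.

\medskip
$\bullet$ \emph{Neutrality.} Write
\[
h:=\rho_0(\alpha)-c(t,X)=\rho_0(\alpha)-c(t,\alpha)-\xi\int_0^1\pa_xc(t,\alpha+\lambda\xi)\dd\lambda .
\]
The map $\alpha\mapsto\alpha+\lambda\xi$ has derivative $1-\lambda+\lambda\Gamma\ge\kappa:=\min\{1,\inf\Gamma\}>0$. The Cauchy--Schwarz inequality and a change of variables yield
\[
\|h(t)\|_{L^1}\le\|\rho_0-c(t)\|_{L^1}+\kappa^{-1/2}\|\xi(t)\|_{L^2}\|\pa_xc(t)\|_{L^2}.
\]
By \eqref{jac} and \eqref{field}, the function $\eta:=\Gamma-1$ satisfies
\[
\eta''+\nu\eta'=\pa_\alpha E=h-c(t,X)\eta,\qquad\eta(0)=0,\quad\eta'(0)=u_0'\in L^1.
\]
So \eqref{gron} bounds $\eta$, and hence $\pa_\alpha E$, in $L^1$. Under $x=X(t,\alpha)$ we have $(\rho-c)\dd x=\pa_\alpha E\dd\alpha$. Therefore $(\rho-c)(t,\cdot)\in L^1$ and
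\[
\int_\R(\rho-c)(t,x)\dd x=E(t,+\infty)-E(t,-\infty)=0.
\]
Here the two limits exist because $\pa_\alpha E(t,\cdot)\in L^1$, and they vanish because $E(t,\cdot)\in L^2$. This proves \eqref{neutral}.

\begin{thebibliography}{99}

\bibitem{BCK} J. Bae, J. Choi and B. Kwon, \emph{Formation of singularities in plasma ion dynamics}, arXiv:2012.09657.

\bibitem{BKK} J. Bae, Y. Kim and B. Kwon, \emph{Delta-shock for the pressureless Euler--Poisson system}, arXiv:2407.15669.

\bibitem{BL} M. Bhatnagar and H. Liu, \emph{Critical thresholds in one-dimensional damped Euler--Poisson systems}, Math. Models Methods Appl. Sci. \textbf{30} (2020); arXiv:1907.09039.

\bibitem{BL2} M. Bhatnagar and H. Liu, \emph{Critical thresholds in 1D pressureless Euler--Poisson systems with variable background}, Phys. D \textbf{414} (2020), 132728.

\bibitem{BLT} M. Bhatnagar, H. Liu and C. Tan, \emph{Critical thresholds in the Euler--Poisson-alignment system}, arXiv:2111.11999.

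\bibitem{CCZ} J. A. Carrillo, Y.-P. Choi and E. Zatorska, \emph{On the pressureless damped Euler--Poisson equations with quadratic confinement: critical thresholds and large-time behavior}, Math. Models Methods Appl. Sci. \textbf{26} (2016); arXiv:1604.05229.

\bibitem{CKKT} Y.-P. Choi, D.-h. Kim, D. Koo and E. Tadmor, \emph{Critical thresholds in pressureless Euler--Poisson equations with background states}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{43} (2026), 203--237; arXiv:2402.12839.

\bibitem{ELT} S. Engelberg, H. Liu and E. Tadmor, \emph{Critical thresholds in Euler--Poisson equations}, Indiana Univ. Math. J. \textbf{50} (2001), 109--157.

\bibitem{LTW} K. Luan, C. Tan and Q. Wu, \emph{On the Euler--Poisson equations with variable background states and nonlocal velocity alignment}, arXiv:2505.02992.

\bibitem{PBGM} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}, Interscience, New York, 1962.

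\bibitem{R} O. S. Rozanova, \emph{The repulsive Euler--Poisson equations with variable doping profile}, arXiv:2401.03542.

\bibitem{Z} V. N. Zhermolenko, \emph{On maximal deviation of linear system}, Autom. Remote Control \textbf{73} (2012), 1117--1125.

\end{thebibliography}

\end{document}
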